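# A SHORT PROOF OF THE ONE-JUMP THEOREM FOR STOCHASTIC INTEGRALS DRIVEN BY REGULARLY VARYING LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

Hult and Lindskog proved that a stochastic integral driven by a regularly varying Lévy process becomes large through a single jump of the driving process, and they identified its limit measure on the space of càdlàg functions. We give a short proof under the same hypotheses. An elementary inequality and the compensation formula show that, once the contribution of the largest jump is removed, the integral has finite moments beyond the index of regular variation. The limit measure then follows by dominated convergence. The argument also gives the one-jump approximation in the uniform norm, with a polynomial rate.

**1. Introduction.** Many models in finance and insurance are stochastic integrals in which the noise has heavy tails and the integrand, a volatility or an investment strategy, reacts to the past of the noise. To approximate the probability of ruin or of a large loss, one needs to know what the path of such an integral looks like when it is large. Regular variation on the space $\mathbb D$ of càdlàg functions answers this question with one limit measure, from which the tails of many functionals can be read off.

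For the noise itself the answer is well known. Embrechts, Goldie and Veraverbeke [6] related the tail of an infinitely divisible law to that of its Lévy measure, and Hult and Lindskog [7] showed that the limit measure of a regularly varying Lévy process lives on step functions with one step. Applebaum [1] gave conditions for Lévy-type stochastic integrals to have regularly varying tails.

In this paper we reprove the functional result of Hult and Lindskog ([10], Theorem 3.4). It concerns the componentwise integral

$$(Y\cdot X)_t=\Big(\int_0^tY^{(1)}_s\,dX^{(1)}_s,\dots,\int_0^tY^{(d)}_s\,dX^{(d)}_s\Big),\qquad t\in[0,1],\tag{1.1}$$

where the Lévy process $X$ is regularly varying with index $\alpha>0$, and $Y$ is a predictable càglàd process whose supremum has a moment of some order $p>\alpha$. The theorem says that $(Y\cdot X)$ is regularly varying on $\mathbb D$, with an explicit limit measure, and that its extreme paths are close to $Y_\tau\Delta X_\tau1_{[\tau,1]}$, where $\tau$ is the time of the largest jump of $X$.

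The difficulty is that $Y$ may depend on earlier jumps, while $\tau$ is not a stopping time. In [10] the jumps are split at a level that grows with the threshold. Those below the level are handled by a decoupling inequality and Karamata's theorem. The limit measure is found by conditioning on exactly one jump above the level and passing to the limit in the conditional law of the integrand. The same splitting is used in [11] for a univariate tail estimate that is uniform over integrands. Hult and Samorodnitsky [12] treat the related finite-dimensional problem for series with predictable coefficients.

We replace these steps by one inequality. If $0<q<p$ and $h=2pq/(p+q)$, then

$$(yz)^h=(y^pz^q)^{h/p}\,(z^{2q})^{1-h/p}\le y^pz^q+z^{2q},\qquad y,z\ge0.\tag{1.2}$$

Let $z$ be the size of a jump other than the largest, and $y$ the size of the integrand at that time. Then $z^{2q}$ is at most the product of the $q$th powers of two different jumps. After summation over the jumps, both terms on the right of (1.2) therefore have finite expectation when $q<\alpha$. But $h>\alpha$ when $q$ is close to $\alpha$, so all jumps except the largest are negligible. The same estimate lets us replace the largest jump by a sum over all jumps, whose expectation is given exactly by the compensation formula.

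The principle that a second large jump costs the square of the tail is familiar from hidden regular variation [14], and Lévy processes with their largest jumps removed are studied in [5]. From [10] we keep the Lévy–Itô splitting at level one and the treatment of small jumps by truncation and martingale inequalities. The passage to the limit is the usual dominated convergence proof of Breiman's lemma [4]. What we believe to be new is the use of (1.2) and the resulting Theorem 3.1. No lemma of [10] is assumed.

Section 2 fixes notation and lists the standard facts that we use. The results are stated in Section 3 and proved in Section 4. Two routine lemmas are proved in Section 5.

**2. Regular variation and Lévy processes.** Let $|\cdot|$ be the Euclidean norm. Products of vectors are componentwise, so $|xy|\le|x||y|$. We give $\mathbb D=\mathbb D([0,1],\mathbb R^d)$ the complete $J_1$-metric $d^\circ$ of [2] and write $|z|_\infty=\sup_t|z_t|$. The Borel $\sigma$-field of $\mathbb D$ is generated by the evaluations, and

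$$d^\circ(z,w)\le|z-w|_\infty,\qquad d^\circ(z,0)=|z|_\infty.\tag{2.1}$$

Let $\mathbb U$ be $\mathbb R^d$ or $\mathbb D$, and let $\|\cdot\|$ be $|\cdot|$ or $|\cdot|_\infty$ accordingly. Let $0<a_n\uparrow\infty$, and let $m$ be a nonzero measure on $\mathbb U\setminus\{0\}$ that is finite on sets bounded away from $0$. A finite measure $\rho$ on $\mathbb U$ is *regularly varying* if

$$n\rho(a_nB)\to m(B)$$

for every Borel set $B$ bounded away from $0$ with $m(\partial B)=0$. In that case there is an $\alpha>0$ such that $m(uB)=u^{-\alpha}m(B)$ for $u>0$, and the tail $G(u)=\rho\{\|x\|>u\}$ is regularly varying with index $-\alpha$ ([9], Theorem 3.1). We write $\rho\in\mathrm{RV}_\alpha((a_n),m,\mathbb U)$, and use the same notation for a random element with law $\rho$. The definition in [10] adjoins points at infinity that carry no mass, and is equivalent to this one.

Since $nG(a_n)$ has a positive finite limit,

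$$na_n^{-r}\to0\qquad\text{for every }r>\alpha.\tag{2.2}$$

For $p>\alpha$ we have $\sup_{t\le u}t^pG(t)\sim u^pG(u)$ as $u\to\infty$ ([3], Theorem 1.5.3). Using this for $y\ge1$, and monotonicity for $y<1$, we get the Potter-type bound

$$nG(a_n/y)\le C(1+y^p),\qquad n\ge1,\ y>0.\tag{2.3}$$

We also use the Portmanteau theorem ([14], Theorem 2.1): $\limsup_n n\rho(a_nF)\le m(F)$ for closed $F$ bounded away from $0$.

We work on a filtered probability space satisfying the usual hypotheses. As in [15], Lévy processes are understood relative to the filtration. Let $X$ be a Lévy process in $\mathbb R^d$, and let $\nu_1$ be the restriction of its Lévy measure to $\{|x|\ge1\}$. The Lévy–Itô decomposition on $[0,1]$ reads

$$X=\widetilde X+\sum_{k=1}^NZ_k1_{[\tau_k,1]},\qquad \tau_1<\dots<\tau_N.$$

Here $\widetilde X$ is a Lévy process whose jumps have norm less than one, and $N$ is Poisson with mean $\lambda=\nu_1(\mathbb R^d)$. Given $N$, the $Z_k$ are i.i.d. with law $\nu_1/\lambda$. A Lévy process with bounded jumps has moments of all orders ([15], Theorem I.34).

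The compensation formula ([13], Theorem II.1.8 and Corollary II.4.19) states that, for predictable $Y$ and Borel $g\ge0$,

$$\mathrm E\sum_{k=1}^Ng(\tau_k,Y_{\tau_k},Z_k)=\int_0^1\mathrm E\int g(s,Y_s,x)\,\nu_1(dx)\,ds.\tag{2.4}$$

Finally, $\tau$ is the first time in $(0,1)$ at which $|\Delta X_t|$ is maximal, with $\tau=1$ if there are no jumps. Almost surely on $\{N\ge1\}$ we have $\tau=\tau_{k^*}$, where $k^*$ is the first index maximizing $|Z_k|$.

**3. Main results.** Throughout, $Y$ is a predictable càglàd process in $\mathbb R^d$. Its value at time zero does not enter (1.1), and we take $Y_0=0$. Define the one-jump approximation and its error by

$$S=Y_\tau\Delta X_\tau1_{[\tau,1]},\qquad R=|(Y\cdot X)-S|_\infty.$$

3.1. *Removing the largest jump.* The first result involves only moments. It bounds $R$, and it compares the law of $S$ with the finite measure

$$\Lambda(B)=\int_0^1\mathrm E\,\nu_1\{x:Y_sx1_{[s,1]}\in B\}\,ds,\qquad B\in\mathcal B(\mathbb D).$$

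THEOREM 3.1. *Let $0<q<p$ and $h=2pq/(p+q)$. Suppose that $X$ is a Lévy process with $\mathrm E|X_1|^q<\infty$ and that $\mathrm E|Y|_\infty^p<\infty$. Then:*

(i) *$\mathrm ER^r<\infty$ for $0<r<h$.*

(ii) *There is a constant $C$ such that, for all $u>0$ and all Borel sets $B\subset\{|z|_\infty>u\}$,*

$$|\mathrm P(S\in B)-\Lambda(B)|\le Cu^{-h}.$$

3.2. *Extremal behavior of stochastic integrals.* The next result is Theorem 3.4 of [10], with the addition of (3.3).

THEOREM 3.2. *Let $X$ be a Lévy process with $X_1\in\mathrm{RV}_\alpha((a_n),\mu,\mathbb R^d)$. Suppose that $\mathrm E|Y|_\infty^{\alpha+\delta}<\infty$ for some $\delta>0$, and that $\min_k|Y^{(k)}|_\infty>0$ a.s. Then $(Y\cdot X)$ and $S$ both belong to $\mathrm{RV}_\alpha((a_n),m^*,\mathbb D)$, where*

$$m^*(B)=\mathrm E\,\mu\{x:Y_Vx1_{[V,1]}\in B\}\tag{3.1}$$

*and $V$ is uniform on $[0,1)$ and independent of $Y$. If $A_u$ denotes either of the events $\{|(Y\cdot X)|_\infty>u\}$ and $\{|Y_\tau\Delta X_\tau|>u\}$, then for every $\varepsilon>0$*

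$$\lim_{u\to\infty}\mathrm P\big(d^\circ(u^{-1}(Y\cdot X),u^{-1}S)>\varepsilon\mid A_u\big)=0.\tag{3.2}$$

*Moreover, for $0\le\gamma<\alpha\delta/(2\alpha+\delta)$,*

$$\mathrm P(R>\varepsilon u\mid A_u)=o(u^{-\gamma}).\tag{3.3}$$

REMARK 3.1. The condition $\min_k|Y^{(k)}|_\infty>0$ is used only to show that $m^*\ne0$, and the theorem holds whenever $m^*\neq0$. Here, as in [10], the condition has to refer to times in $(0,1]$, since the integrand $1_{\{0\}}$ has integral zero. Our convention $Y_0=0$ ensures this.

EXAMPLE 3.1. The range of $\gamma$ in (3.3) cannot be extended beyond $\alpha\delta/(2\alpha+\delta)$. Let $d=1$, and let $X$ be compound Poisson with rate one and $\mathrm P(Z_1>z)=z^{-\alpha}$ for $z\ge1$. Fix $0<\theta<\alpha/(\alpha+\delta)$. Let $Y$ equal $1$ up to and including the first jump time, and $Z_1^\theta$ afterwards. Then $\mathrm E|Y|_\infty^{\alpha+\delta}<\infty$.

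The event $\{N=2,\ Z_1>Z_2>z\}$ has probability $z^{-2\alpha}/(4e)$, and on it

$$|(Y\cdot X)|_\infty\ge R=Z_1^\theta Z_2>z^{1+\theta}.$$

Hence $\mathrm P(R>u\mid|(Y\cdot X)|_\infty>u)\ge cu^{-\alpha(1-\theta)/(1+\theta)}$ for some $c>0$ and all large $u$. As $\theta\uparrow\alpha/(\alpha+\delta)$, the number $\alpha(1-\theta)/(1+\theta)$ decreases to $\alpha\delta/(2\alpha+\delta)$.

**4. Proofs.**

PROOF OF THEOREM 3.1. Put $c=\int|x|^q\,\nu_1(dx)$. This is finite, because $Z_1=X_1-\widetilde X_1$ on $\{N=1\}$ and so $ce^{-\lambda}\le\mathrm E|X_1-\widetilde X_1|^q<\infty$. Let

$$W=\sum_{k\le N,\ k\ne k^*}|Y_{\tau_k}Z_k|^h,$$

with $W=0$ if $N\le1$. For $k\ne k^*$ we have $|Z_k|^{2q}\le|Z_k|^q|Z_{k^*}|^q$. Therefore (1.2) gives

$$W\le\sum_{k\le N}|Y_{\tau_k}|^p|Z_k|^q+\sum_{j,k\le N,\ j\ne k}|Z_j|^q|Z_k|^q.$$

By (2.4), the first sum has mean $c\int_0^1\mathrm E|Y_s|^p\,ds$. The second has mean $c^2$, since $\mathrm E[N(N-1)]=\lambda^2$. Thus

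$$\mathrm EW\le c\,\mathrm E|Y|_\infty^p+c^2<\infty.\tag{4.1}$$

Write $S_k=Y_{\tau_k}Z_k1_{[\tau_k,1]}$, so that $(Y\cdot X)=(Y\cdot\widetilde X)+\sum_{k\le N}S_k$. If $N\ge1$, then $S=S_{k^*}$. If $N=0$, then $|S|_\infty\le|Y|_\infty$.

(i) In both cases

$$R\le|(Y\cdot\widetilde X)|_\infty+|Y|_\infty+NW^{1/h}.$$

Let $r<h$, and note that $h<p$. The first term has a finite $r$th moment by Lemma 5.1, and the second by assumption. So does the third, by (4.1) and Hölder's inequality, since $N$ has moments of all orders.

(ii) For $B\subset\{|z|_\infty>u\}$ we have $1_B(z)\le u^{-h}|z|_\infty^h$. The same two cases give

$$\Big|1_B(S)-\sum_{k\le N}1_B(S_k)\Big|\le u^{-h}\big(W+|Y|_\infty^h\big).$$

By (2.4), the sum on the left has mean $\Lambda(B)$. Take expectations and use (4.1). $\square$

PROOF OF THEOREM 3.2. Put $p=\alpha+\delta$ and fix $\gamma$ as in the statement. As $q\uparrow\alpha$, the number $h=2pq/(p+q)$ tends to $\alpha+\alpha\delta/(2\alpha+\delta)$. We can thus choose $q<\alpha$ and $r$ with

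$$\alpha+\gamma<r<h.$$

Since $\mathrm E|X_1|^q<\infty$, Theorem 3.1 applies.

*Step 1: the Lévy measure.* We first recover the known fact ([8], Proposition 3.1) that

$$\nu_1\in\mathrm{RV}_\alpha((a_n),\mu,\mathbb R^d).\tag{4.2}$$

Apply Theorem 3.1 to the integrand equal to $(1,\dots,1)$ on $(0,1]$. Part (i) gives $\mathrm E|X_1-\Delta X_\tau|^r<\infty$, so $\Delta X_\tau\in\mathrm{RV}_\alpha((a_n),\mu,\mathbb R^d)$ by Lemma 5.2. Let $A\subset\mathbb R^d$ be a Borel set bounded away from $0$. Part (ii), applied to the set of paths whose value at time $1$ lies in $a_nA$, gives

$$n\,|\mathrm P(\Delta X_\tau\in a_nA)-\nu_1(a_nA)|=O(na_n^{-h}).$$

This tends to zero by (2.2), which proves (4.2).

*Step 2: the limit measure.* We return to the given $Y$. For fixed $(s,\omega)$, the map $\varphi_s(x)=Y_s(\omega)x1_{[s,1]}$ from $\mathbb R^d$ to $\mathbb D$ is linear and continuous, and

$$m^*(B)=\int_0^1\mathrm E\,\mu(\varphi_s^{-1}B)\,ds,\qquad\Lambda(a_nB)=\int_0^1\mathrm E\,\nu_1(a_n\varphi_s^{-1}B)\,ds.$$

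The measure $m^*$ inherits the homogeneity of $\mu$. For each coordinate $k$,

$$\mu\{|x^{(k)}|>1\}\int_0^1\mathrm E|Y_s^{(k)}|^\alpha\,ds\le m^*\{|z|_\infty>1\}\le\mu\{|x|>1\}\,\mathrm E|Y|_\infty^\alpha<\infty.$$

On the left, the first factor is positive for some $k$, because $\mu$ is nonzero and homogeneous. The second is positive for every $k$, by left continuity and $|Y^{(k)}|_\infty>0$. So $m^*$ is nonzero, and it is finite on sets bounded away from $0$.

Now take $\eta>0$ and a Borel set $B\subset\{|z|_\infty>\eta\}$ with $m^*(\partial B)=0$. The set $\varphi_s^{-1}B$ is contained in $\{x:|Y_s||x|>\eta\}$, and so is bounded away from $0$. Its boundary is contained in $\varphi_s^{-1}(\partial B)$, which is $\mu$-null for almost every $(s,\omega)$. For such $(s,\omega)$, (4.2) and (2.3) give

$$n\nu_1(a_n\varphi_s^{-1}B)\to\mu(\varphi_s^{-1}B),\qquad n\nu_1(a_n\varphi_s^{-1}B)\le C\big(1+\eta^{-p}|Y|_\infty^p\big).$$

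By dominated convergence, $n\Lambda(a_nB)\to m^*(B)$. By Theorem 3.1(ii) and (2.2), also $n\mathrm P(S\in a_nB)\to m^*(B)$. Hence $S\in\mathrm{RV}_\alpha((a_n),m^*,\mathbb D)$. Since $\mathrm ER^r<\infty$, Lemma 5.2 gives the same for $(Y\cdot X)$.

*Step 3: the approximation.* Note that $|S|_\infty=|Y_\tau\Delta X_\tau|$. By Step 2, for either choice of $A_u$ the function $u\mapsto\mathrm P(A_u)$ is regularly varying with index $-\alpha$. Since $r>\alpha+\gamma$, Markov's inequality gives

$$\mathrm P(R>\varepsilon u\mid A_u)\le\frac{\mathrm ER^r}{(\varepsilon u)^r\,\mathrm P(A_u)}=o(u^{-\gamma}).$$

This is (3.3), and (3.2) follows from it by (2.1). $\square$

**5. Auxiliary results.** The first lemma is a moment version of Lemma 5.5 in [10]. Stopping the integrand at a power of the threshold covers all $p>0$ at once.

LEMMA 5.1. *Let $\widetilde X$ be a Lévy process with bounded jumps, and suppose that $\mathrm E|Y|_\infty^p<\infty$ for some $p>0$. Then $\mathrm E|(Y\cdot\widetilde X)|_\infty^r<\infty$ for $0<r<p$.*

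PROOF. Arguing coordinatewise, we may assume $d=1$. Write $\widetilde X_t=bt+M_t$ with $M$ a martingale. The quadratic variation $[M,M]$ is a Lévy process with bounded jumps, so it has moments of all orders. For $\ell\ge2$ and predictable $H$ with $|H|\le1$, the Burkholder–Davis–Gundy inequality ([15], Theorem IV.48) gives

$$\mathrm E|(H\cdot\widetilde X)|_\infty^\ell\le C_\ell\big(|b|^\ell+\mathrm E[M,M]_1^{\ell/2}\big)=:K_\ell<\infty.$$

Fix $\beta\in(r/p,1)$ and $\ell\geq2$ with $(1-\beta)\ell>r$. For $u>0$, consider the stopping time $\sigma=\inf\{t:|Y_t|>u^\beta\}\wedge1$. By left continuity, $|Y1_{[0,\sigma]}|\le u^\beta$. On $\{|Y|_\infty\le u^\beta\}$ we have $\sigma=1$, so there the integrals of $Y$ and $Y1_{[0,\sigma]}$ coincide. Two applications of Markov's inequality give

$$\mathrm P(|(Y\cdot\widetilde X)|_\infty>u)\le u^{-\beta p}\,\mathrm E|Y|_\infty^p+K_\ell\,u^{-(1-\beta)\ell}.$$

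Both $\beta p$ and $(1-\beta)\ell$ exceed $r$, so the $r$th moment is finite. $\square$

The second lemma is the usual Slutsky argument; compare [2], Theorem 3.1, and [10], Theorem 3.2.

LEMMA 5.2. *Let $U$ and $U'$ be random elements of $\mathbb U$. If $U\in\mathrm{RV}_\alpha((a_n),m,\mathbb U)$ and $\mathrm E\|U-U'\|^r<\infty$ for some $r>\alpha$, then $U'\in\mathrm{RV}_\alpha((a_n),m,\mathbb U)$.*

PROOF. Let $B$ be a Borel set bounded away from $0$ with $m(\partial B)=0$. Let $F_\varepsilon$ be the set of points whose distances to $B$ and to $B^c$ are both at most $\varepsilon$. These sets are closed, are bounded away from $0$ for small $\varepsilon$, and decrease to $\partial B$ as $\varepsilon\downarrow0$.

Suppose that exactly one of $U$ and $U'$ lies in $a_nB$. By (2.1), either $U\in a_nF_\varepsilon$ or $\|U-U'\|>\varepsilon a_n$. The latter event has probability $o(1/n)$, by Markov's inequality and (2.2). The Portmanteau theorem therefore gives

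$$\limsup_{n\to\infty}n\,|\mathrm P(U\in a_nB)-\mathrm P(U'\in a_nB)|\le m(F_\varepsilon).$$

The right side tends to $m(\partial B)=0$ as $\varepsilon\downarrow0$. $\square$
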